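\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMAPRIME}{Theorem A'}
\newtheorem*{THMHM}{Haynes--Marklof Theorem}

\begin{document}

\title[A thirteen distance theorem]{Nearest neighbor distances for Kronecker
sequences: a thirteen distance theorem in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 11J71, 11J13, 11H06}
\keywords{Kronecker sequence, Three Gap Theorem, best simultaneous approximation}

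\begin{abstract}
We prove that the first $N$ points of a Kronecker sequence on a
four-dimensional flat torus determine at most thirteen distinct nearest
neighbor distances, and that thirteen is best possible. The sharp bounds in
dimensions one, two and three are $3$, $5$ and $9$, and the one in dimension
four was known to lie between $11$ and $17$. On every flat four-torus, thirteen
distances occur infinitely often for almost every translation. They also occur,
for a set of $N$ of positive lower density, for suitable translations with
coordinates in any given real quintic field.

In Diophantine terms, the denominators of Euclidean best approximations in
dimension four double within twelve steps, and need not do so within eleven.
\end{abstract}

\maketitle

\section{Introduction}

We determine how many different nearest neighbor distances can occur in a
finite orbit segment of a translation on a flat torus of dimension four. On the
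circle this question is answered by the Three Gap Theorem. Dimension four is the
first in which the answer was unknown, and it turns out to be the first in which
the answer is not $2^d+1$.

The upper bound comes from reducing best approximation vectors modulo $2$, and
showing that certain affine relations between the residues already hold between
the vectors. The argument is elementary and needs no computer. We give the
background twice, first for points on a torus and then for best approximations.

\subsection{Geometric Perspective}
Let $\cL$ be a lattice in $\RR^d$, let $\alpha\in\RR^d$, and let $|\cdot|$ be the
Euclidean norm. For $1\le n\le N$, the distance from $n\alpha$ to its nearest
neighbor among the points $\alpha,2\alpha,\ldots,N\alpha$ of $\RR^d/\cL$ is
\[
\delta_{n,N}=\min\big\{|(m-n)\alpha+\ell|>0 \,:\, 1\le m\le N,\ \ell\in\cL\big\}.
\]
Here we follow the convention of \cite{HM}, which allows $m=n$. Let
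$g_N(\alpha,\cL)$ be the number of distinct values among
$\delta_{1,N},\ldots,\delta_{N,N}$, and let $G_d$ be the supremum of
$g_N(\alpha,\cL)$ over all $\cL$, $\alpha$ and $N$.

The Three Gap Theorem of S\'os \cite{Sos}, Sur\'anyi \cite{Sur} and
\'Swierczkowski \cite{Swi} gives the sharp bound $G_1=3$. Biringer and Schmidt
\cite{BS} showed that $G_d\le 3^d+1$. Haynes and Marklof \cite{HM} proved that
$G_2=5$, bounded $G_d$ in terms of the kissing number, which gives $G_4\le25$,
and conjectured that $G_3=9$. Dettmann \cite{Det} found examples showing that
$G_3\ge9$ and $G_4\ge11$. Recently Shulga \cite{Shu} proved that $G_d\le2^d+1$,
which settled the conjecture; see also Shatunov \cite{Sha}. Together these
results give
\[
G_1=3,\qquad G_2=5,\qquad G_3=9,\qquad 11\le G_4\le17 .
\]
A single example controls the typical behavior on every torus, by the following
consequence of \cite[Theorem 2]{HM}.

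\begin{THMHM}
For every lattice $\cL\subset\RR^d$ and Lebesgue almost every $\alpha\in\RR^d$ we
have $\limsup_{N\to\infty}g_N(\alpha,\cL)=G_d$.
\end{THMHM}

Our main result is that $G_4=13$.

\begin{THMA}
Let $\cL$ be a lattice in $\RR^4$.
\begin{itemize}
\item[(1)] {\bf Upper Bound:} For every $\alpha\in\RR^4$ and every $N$ we have
$g_N(\alpha,\cL)\le13$.
\item[(2)] {\bf Sharpness:} For almost every $\alpha\in\RR^4$ there are
infinitely many $N$ with $g_N(\alpha,\cL)=13$.
\end{itemize}
\end{THMA}

\begin{remark}
Dettmann \cite{Det} found fifteen distances in dimension four for the maximum
norm, and conjectured that for $d\ge4$ the optimal bound for the $\ell^p$ norm
depends on $p$. Theorem~A confirms this for $d=4$.
\end{remark}

Part (2) says nothing about algebraic translations, so we treat them separately.

\begin{THMB}
Let $\Phi\subset\RR$ be a number field of degree $5$, and let $\cL\subset\RR^4$
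be a lattice with basis $\ell_1,\ldots,\ell_4$. There is a dense set of vectors
$\alpha=\sum\alpha_i\ell_i$ such that $1,\alpha_1,\ldots,\alpha_4$ is a
$\QQ$-basis of $\Phi$ and the set $\{N: g_N(\alpha,\cL)=13\}$ has positive lower
density.
\end{THMB}

\subsection{Diophantine Perspective}
For a lattice $\Lambda\subset\RR\times\RR^d$ put
\[
F_\Lambda(t)=\min\{|v| \,:\, (q,v)\in\Lambda,\ |q|\le t,\ v\ne0\}.
\]
We simply write $F$ when $\Lambda$ is
\[
\Lambda_\alpha=\{(q,q\alpha+\ell) \,:\, q\in\ZZ,\ \ell\in\cL\}.
\]
The positive integers $q$ with $F(q)<F(q-1)$ are the \emph{best approximation
denominators} $q_1<q_2<\cdots$ of $\alpha$. Since
$\Lambda_\alpha=-\Lambda_\alpha$, we have $\delta_{n,N}=F(\max(n-1,N-n))$.
The argument of $F$ here runs through the integers from $\lfloor N/2\rfloor$ to
$N-1$, so
\begin{equation}\label{eq.count}
g_N(\alpha,\cL)=1+\#\{n \,:\, N/2<q_n<N\}.
\end{equation}
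This link between the two problems is due to Chevallier \cite{Che}; see also
\cite{Shut}.

Lagarias \cite{Lag} used the pigeonhole principle modulo $2$ to show that the
$q_n$ grow exponentially. For the Euclidean norm, Romanov \cite{Rom} proved that
they double within four steps when $d=2$, and Shulga \cite{Shu} proved that they
double within $2^d$ steps in general. We find the optimal number of steps for
$d=4$.

\begin{THMAPRIME}
Let $d=4$.
\begin{itemize}
\item[(1)] {\bf Upper Bound:} For all $\cL$ and $\alpha$ we have
$q_{n+12}\ge2q_n$ whenever $q_{n+12}$ is defined.
\item[(2)] {\bf Sharpness:} For every integer $Q\ge13$ there are $\cL$ and
$\alpha$ for which $Q,Q+1,\ldots,Q+11$ are all best approximation denominators.
\end{itemize}
\end{THMAPRIME}

Here is the idea of the proof of Part (1). If it fails, there are thirteen best
approximation vectors whose denominators differ by factors less than $2$. Their
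classes in $\Lambda_\alpha/2\Lambda_\alpha$ fill all but three points of an
affine space of dimension four over $\FF_2$, so they contain three complete
affine subspaces of dimension three. The main step is to show that the eight
vectors lying over such a subspace are the vertices of a parallelepiped. Three
such parallelepipeds can fit together in only two ways, and neither leaves room
for the thirteenth vector.

The dimension enters only through the order of $\Lambda_\alpha/2\Lambda_\alpha$
and through one linear independence argument, in Section \ref{sub.fourier}.

\begin{question}
What is $G_5$?
\end{question}

\subsection{Plan for the paper}
Part (1) of Theorem A follows from Part (1) of Theorem A' and \eqref{eq.count}.
Part (2) of Theorem A', with $Q=13$ and $N=25$, then gives $G_4=13$, and the
Haynes--Marklof Theorem gives Part (2) of Theorem A.

Section \ref{sec.prelim} collects the inequalities that we use throughout. In
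Section \ref{sec.octets} we prove the statement about parallelepipeds, and in
Section \ref{sec.upper} we deduce Part (1) of Theorem A'. In Section
\ref{sec.alg} we derive Theorem B from Theorem A and Dirichlet's unit theorem.
Section \ref{sec.example}, which is independent of the others, contains the
example that proves Part (2) of Theorem A'.

\section{Notation and preliminary results}\label{sec.prelim}

For $x=(q,v)\in\RR\times\RR^d$ we call $q(x)=q$ the \emph{height} of $x$, and we
put $f(x)=|v|^2$. Thus $f$ is a positive semidefinite quadratic form. Its
bilinear form $\langle\cdot,\cdot\rangle$ satisfies
\begin{equation}\label{eq.par}
2\langle u,u'\rangle=f(z)+f(z+u+u')-f(z+u)-f(z+u').
\end{equation}
The \emph{variance} of a finite family of points $y_i$ with centroid $c$ is the
mean of $f(y_i-c)$. The mean of $f(y_i)$ equals $f(c)$ plus the variance. For
three points the variance is $\frac19\sum_{i<j}f(y_i-y_j)$.

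A \emph{box} with edges $e_1,e_2,e_3$ is a family of eight points
$z+\sum_{i\in I}e_i$, $I\subset\{1,2,3\}$. We do not require the edges to be
linearly independent. The parity of $|I|$ splits a box into two families of
\emph{alternate vertices}. These have the same centroid and the same variance
$\frac14\sum f(e_i)$, so $f$ has the same sum over both.

Let $\Lambda$ be a lattice in $\RR\times\RR^d$. A finite set $S\subset\Lambda$ is
a \emph{chain} if there is a $T>0$ such that:
\begin{itemize}
\item[(C1)] $T\le q(p)<2T$ and $f(p)<1$ for all $p\in S$;
\item[(C2)] $f(x)\ge1$ for all nonzero $x\in\Lambda$ with $|q(x)|<T$;
\item[(C3)] $f(x)\ge f(p)$ for all $p\in S$ and $x\in\Lambda$ with
$0<q(x)\le q(p)$.
\end{itemize}

\begin{lemma}\label{lem.chain}
If $q_{n+12}<2q_n$ then, after rescaling $\RR^d$, the lattice $\Lambda_\alpha$
contains a chain of thirteen points.
\end{lemma}

\begin{proof}
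Rescale so that $F(q_n-1)=1$, put $T=q_n$, and for $n\le j\le n+12$ choose
$p_j=(q_j,v_j)\in\Lambda_\alpha$ with $|v_j|=F(q_j)$. There is no point
$(q,0)\in\Lambda_\alpha$ with $0<q\le q_{n+12}$, since subtracting it from
$p_{n+12}$ would give $F(q_{n+12}-1)\le F(q_{n+12})$. Now (C1)--(C3) follow from
the definition of $F$.
\end{proof}

Until the end of Section \ref{sec.upper}, $S$ is a chain in $\Lambda$, and
congruences are modulo $2\Lambda$. By (C1), every subset of $S$ has variance less
than $1$. By (C1) and (C2), $f(p-p')\ge1$ for distinct $p,p'\in S$.

The next lemma already implies Shulga's bound $|S|\le2^d$, and we claim no
novelty for it.

\begin{lemma}\label{lem.sumfree}
The points of $S$ have distinct nonzero classes in $\Lambda/2\Lambda$, and no
three of these classes have sum zero.
\end{lemma}

\begin{proof}
If $p\equiv0$ or $p\equiv p'$, then $p/2$ or $(p-p')/2$ violates (C2). Suppose
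that $p_1+p_2+p_3\equiv0$, where $q(p_1)\le q(p_2)\le q(p_3)$. The sum of $f$
over the four lattice points
\[
\tfrac12(p_1+p_2-p_3),\quad \tfrac12(p_1-p_2+p_3),\quad
x=\tfrac12(-p_1+p_2+p_3),\quad \tfrac12(p_1+p_2+p_3)
\]
is $f(p_1)+f(p_2)+f(p_3)$. The first two have heights in $(0,T)$, so each
contributes at least $1$. Hence $f(x)<f(p_3)$, while $0<q(x)\le q(p_3)$. This
contradicts (C3).
\end{proof}

A \emph{quartet} is a set of four points $P,p_1,p_2,p_3\in S$ whose sum lies in
$2\Lambda$. Its \emph{medians} are the lattice vectors
\[
w_i=\tfrac12(P+p_i-p_j-p_k).
\]
Here and in similar formulas, $\{i,j,k\}=\{1,2,3\}$. Up to sign and order, the
medians do not depend on which point is called $P$. We have
\[
p_i=P-w_j-w_k\qquad\text{and}\qquad p_i-p_j=w_i-w_j .
\]
At most one median vanishes, and one does exactly when the quartet is a
parallelogram. Since $|q(w_i)|<T$, every nonzero median satisfies $f(w_i)\ge1$.
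From now on we apply (C3) only to points $x$ that lie in $S$ or differ from a
point of $S$ by a median, so the condition $q(x)>0$ will always hold.

Expanding the squares gives
\begin{equation}\label{eq.quartet}
f(P)+\sum f(p_i)=\sum f(w_i)+f\big(\tfrac12(P+p_1+p_2+p_3)\big).
\end{equation}
In particular, if $w_j$ and $w_k$ are nonzero then
\begin{equation}\label{eq.median}
f(w_i)<f(p)+f(p')<1+f(p)\qquad\text{for any two distinct points $p,p'$ of the
quartet.}
\end{equation}
Alternate vertices of a box of eight points of $S$ form a quartet whose medians
are the edges. Therefore
\begin{equation}\label{eq.edge}
f(e)<1+f(p)\qquad\text{for every edge $e$ and every vertex $p$ of such a box.}
\end{equation}

Finally, suppose that all three medians of a quartet are nonzero. Let $c$ and
$\omega$ be the centroid and variance of $p_1,p_2,p_3$, and let
$a=\frac13\sum w_i$. The $w_i$ also have variance $\omega$, and $P=c+2a$. Hence
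\begin{equation}\label{eq.apex}
f(c)<1-\omega\le f(a)\qquad\text{and}\qquad f(P)=2f(c+a)+2f(a)-f(c).
\end{equation}

\section{Rigidity of octets}\label{sec.octets}

An \emph{octet} is a set of eight points of $S$ whose classes form an affine
subspace of $\Lambda/2\Lambda$. This section is devoted to the following result.

\begin{proposition}\label{prop.box}
If $d=4$ then every octet is a box.
\end{proposition}

We attach seven Fourier coefficients to an octet, and the proof has three steps:
\begin{enumerate}
\item the octet is a box if a coefficient vanishes (Section \ref{sub.coeff});
\item it is a box if it contains a triangular prism or an octahedron, as it does
when three coefficients agree up to sign (Sections \ref{sub.special} and
\ref{sub.general});
\item no other case occurs in dimension four (Section \ref{sub.fourier}).
\end{enumerate}
The first two steps are valid in every dimension.

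\subsection{Fourier coefficients}\label{sub.coeff}
Label an octet as $p(x)$, $x\in\FF_2^3$, so that the class of $p(x)$ is an affine
function of $x$. Each affine plane in $\FF_2^3$ then gives a quartet. For each of
the seven nontrivial characters $\chi$ of $\FF_2^3$ let
$b_\chi=\frac12\sum_x\chi(x)p(x)$. If $\bar p$ is the centroid of the octet, then
\begin{equation}\label{eq.fourier}
p(x)=\bar p+\tfrac14\sum_\chi\chi(x)b_\chi,\qquad\text{and}\qquad
\sum_\chi f(b_\chi)<16
\end{equation}
because the variance is less than $1$. For $\chi\ne\psi$, the vector
$\frac12(b_\chi\pm b_\psi)$ is, up to sign, a median of the quartet given by the
plane $\chi=\pm\psi$. Thus
\begin{equation}\label{eq.sep}
f(b_\chi+b_\psi)\ge4\quad\text{and}\quad f(b_\chi-b_\psi)\ge4,\qquad
\text{unless } b_\chi=\pm b_\psi .
\end{equation}

\begin{lemma}\label{lem.zero}
If some $b_\chi$ is zero then the octet is a box.
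\end{lemma}

\begin{proof}
By \eqref{eq.sep} every nonzero coefficient satisfies $f(b_\psi)\ge4$, so by
\eqref{eq.fourier} there are at most three of them. Their characters separate the
points of $\FF_2^3$. Hence there are exactly three, their characters are
independent, and \eqref{eq.fourier} describes a box.
\end{proof}

\subsection{Four parallel pairs, and seven vertices of a box}\label{sub.special}
We first fix notation for an octet that contains a \emph{prism}, meaning three
disjoint pairs $p_i$, $p_i'=p_i-s$ with the same difference $s$. We may assume
that $q(s)\ge0$. The remaining two points can be named so that
$P\equiv p_1+p_2+p_3$ and $P'\equiv p_1'+p_2'+p_3'$. Let $w_i$ and $w_i'$ be the
medians of the quartets $\{P,p_1,p_2,p_3\}$ and $\{P',p_1',p_2',p_3'\}$, and put
\[
\beta=\tfrac12(P-P'-s),\qquad \gamma=\tfrac12(P'-P-s).
\]
Up to sign, these are two of the medians of the quartet $\{P,P',p_1,p_1'\}$. They
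satisfy
\[
\beta+\gamma=-s\qquad\text{and}\qquad w_i-w_i'=\beta .
\]

\begin{lemma}\label{lem.four}
An octet consisting of four pairs with the same difference is a box.
\end{lemma}

\begin{proof}
In the notation above, $\beta=0$ or $\gamma=0$. If $\beta=0$ then the octet is
the union of a quartet and a translate of that quartet. Three of its Fourier
coefficients then vanish, and Lemma \ref{lem.zero} applies. We show that
$\gamma=0$ is impossible.

Suppose that $\gamma=0$. Put $h=s/2$ and $t=f(h)$, so that $t\ge\frac14$, and put
$e_i=w_i+h=w_i'-h$. Consider the auxiliary box with vertices
$P+h-\sum_{i\in I}e_i$, and call a vertex even or odd according to the parity of
$|I|$. The octet consists of the points $y\pm h$ with $y$ even. The odd vertices
are the lattice points $P-w_1$, $P-w_2$, $P-w_3$ and $p_1'-w_1$. Since $e_i\pm h$
are medians, we have $f(e_i)\ge1-t$ unless $e_i=\pm h$. This exception occurs for
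at most one $i$, because the even vertices are distinct.

\emph{Case 1: $|q(e_i)|\le q(h)$ for some $i$.} Match each even vertex $y$ with
its odd neighbor $z=y\pm e_i$. By (C3), $f(z)\ge f(y+h)$. Averaging gives
$f(o)\ge f(o+h)$, where $o$ is the center of the auxiliary box. Hence
$\langle h-o,h\rangle\ge\frac32t$, and $f(o-h)\ge\frac94t$ by the Cauchy--Schwarz
inequality. The mean of $f$ over the four points $y-h$ of $S$ is therefore at
least
\[
\tfrac94t+\tfrac14\sum_j f(e_j)\ \ge\
\min\big(\tfrac34+\tfrac32t,\ \tfrac12+2t\big)\ \ge\ 1,
\]
which contradicts (C1).

\emph{Case 2: $|q(e_i)|>q(h)$ for all $i$.} Now $f(e_i)\ge1-t$ for all $i$.
Orient the edges in the direction of increasing height. This sorts the vertices
into levels $0,1,2,3$, of sizes $1,3,3,1$. Let $M_l$ be the mean of $f$ on level
$l$, so that
\begin{equation}\label{eq.levels}
M_0+3M_2=3M_1+M_3 .
\end{equation}
For an even vertex $y$, the mean of $f(y\pm h)$ is $f(y)+t$, which is therefore
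less than $1$. If $z$ is a neighbor of $y$ on the level below, then
$q(z)<q(y\pm h)$, so (C3) gives $f(z)\ge f(y)+t$.

If the even vertices form levels $0$ and $2$, then $M_0<1-t$ and $M_1\ge M_2+t$.
By \eqref{eq.levels} we get $M_3<1-4t\le0$, which is absurd.

If they form levels $1$ and $3$, then $M_1<1-t$, $M_0\ge M_1+t$ and
$M_2\ge M_3+t$. By \eqref{eq.levels} we get $M_2\le M_1-t$, and then
$M_3\le M_1-2t$. On the other hand, if $o'$ is the centroid of level $2$, then
\[
M_1+M_2+M_3=3f(o')+\tfrac23\sum f(e_i)\ge2-2t .
\]
Thus $2-2t<3-6t$, which contradicts $t\ge\frac14$.
\end{proof}

\begin{lemma}\label{lem.seven}
An octet containing seven distinct vertices of a box is a box.
\end{lemma}

\begin{proof}
Write the seven points as $z$, $z+u_i$ and $z+u_j+u_k$, and put
$U=z+u_1+u_2+u_3$. The eighth point of the octet is congruent to $U$, so it has
the form $P=U+2\beta$ with $\beta\in\Lambda$. We may assume that $\beta\ne0$. The
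vector $\beta$ is a median of the quartet $\{P,z+u_1,z+u_1+u_2,z+u_1+u_3\}$. So,
with $O=P-\beta$, we have
\begin{equation}\label{eq.s1}
f(U)+f(P)=2f(O)+2f(\beta)\ge2f(O)+2 .
\end{equation}
Comparing alternate vertices gives
\begin{equation}\label{eq.s2}
f(U)+\sum_i f(z+u_i)=\Sigma,\qquad\text{where}\quad
\Sigma=f(z)+\sum_{j<k} f(z+u_j+u_k).
\end{equation}
The quartet $\{P,z+u_1,z+u_2,z+u_3\}$ has medians $u_i+\beta$. If $u_i+\beta=0$,
then the octet consists of four pairs with difference $u_i$, and Lemma
\ref{lem.four} applies. Otherwise $f(P)+\sum f(z+u_i)\ge3$ by \eqref{eq.quartet}.
Together with \eqref{eq.s1} and \eqref{eq.s2} this gives
\begin{equation}\label{eq.s3}
2f(O)+5\le\Sigma+2f(P).
\end{equation}

Since $\Sigma<4$, it follows that $f(O)<f(P)$, so $q(\beta)<0$ by (C3). Suppose
that $q(u_i)<0$ for some $i$. Then $q(O)<q(z+u_j+u_k)$, so (C3) gives
$\Sigma<3+f(O)$, and \eqref{eq.s3} gives $f(O)<0$. Hence $q(u_i)\ge0$ for all
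$i$. But then $f(z+u_i)\ge f(z+u_i+u_{i+1})$ for all $i$, with indices modulo
$3$. By \eqref{eq.s2} we get $f(U)\le f(z)<1$, which contradicts \eqref{eq.s1}.
\end{proof}

\subsection{Octahedra and prisms}\label{sub.general}
An \emph{octahedron} in $S$ consists of three disjoint pairs $m\pm h_i$ with the
same midpoint. Suppose that a further point $P\in S$ forms a quartet with three
points $m+\epsilon_ih_i$, where $\epsilon_i=\pm1$. Since $h_i\pm h_j\in\Lambda$,
the same is true for all four sign vectors $\epsilon$ that have the same product
$\epsilon_1\epsilon_2\epsilon_3$. The medians of these four quartets are the four
vectors
\[
\rho_\epsilon=\tfrac12\big(P-m+\epsilon_1h_1+\epsilon_2h_2+\epsilon_3h_3\big).
\]
If one of them vanishes then, after changing signs, $P=m+h_1+h_2+h_3$. With
$w_i=h_j+h_k$ we then have
\begin{equation}\label{eq.cap}
m+h_i=P-w_i\qquad\text{and}\qquad m-h_i=P-w_j-w_k,
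\end{equation}
so that $P$ and the octahedron are seven vertices of a box.

\begin{lemma}\label{lem.octa}
An octet containing an octahedron is a box.
\end{lemma}

\begin{proof}
Write the octet as $m\pm h_1$, $m\pm h_2$, $m\pm h_3$, $m'\pm h$, where all of
$q(h_i)$ and $q(h)$ are nonnegative. The discussion above applies to $P=m'-h$,
and by Lemma \ref{lem.seven} we may assume that no $\rho_\epsilon$ vanishes. Put
$\beta=m'-m$, which is a median of the quartet $\{m\pm h_1,m'\pm h\}$. Averaging
the four inequalities $f(\rho_\epsilon)\ge1$ gives
$f(\beta-h)+\sum f(h_i)\ge4$. Since $f(\beta)\le2f(m)+2f(m')$, we obtain
\[
2\langle h,\beta\rangle\le f(h)+2f(m)+2f(m')+\sum f(h_i)-4 .
\]
Let $\mu=f(m)+\frac13\sum f(h_i)$ be the mean of $f$ on the octahedron, and note
that $f(m')+f(h)<1$. The lattice point $m-h=P-\beta$ satisfies
\begin{align*}
f(m-h)&=f(P)+f(m)-f(m')+2\langle h,\beta\rangle\\
&\le f(P)+f(m')+f(h)+3\mu-4\ <\ 3\mu-2 .
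\end{align*}
Its height is at most that of each $m+h_i$. So by (C3),
\[
f(m-h)\ge\tfrac13\sum f(m+h_i)=2\mu-\tfrac13\sum f(m-h_i)>2\mu-1 .
\]
Hence $\mu>1$, which contradicts (C1).
\end{proof}

\begin{lemma}\label{lem.prism}
An octet containing a prism is a box.
\end{lemma}

\begin{proof}
We use the notation from the start of Section \ref{sub.special}. If $\beta$ or
$\gamma$ vanishes then Lemma \ref{lem.four} applies. If some $w_i$ or $w_i'$
vanishes, then $P$ or $P'$ completes one end of the prism to a parallelogram, and
Lemma \ref{lem.seven} applies. We assume that all of these vectors are nonzero,
and derive a contradiction.

Let $c,c',a,a'$ be the centroids of the $p_i$, $p_i'$, $w_i$, $w_i'$
respectively. Then $c-c'=s$ and $a-a'=\beta$. We will use three lattice points:
\[
Z=P-\beta=P'-\gamma=c+a+a',\qquad Z'=Z-s=P+\gamma,\qquad Y=p_1'-w_1=c'-a .
\]

First we claim that $q(Z)>q(p)$ for every point $p$ of the octet. The half-sums
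of the quartets $\{P,p_1,p_2,p_3\}$ and $\{P',p_1',p_2',p_3'\}$ differ by
$s-\gamma$. By \eqref{eq.quartet}, the sum of $f$ over the octet is therefore at
least
\[
6+\tfrac12f(s-\gamma)=6+f(s)+f(\gamma)-\tfrac12f(\beta).
\]
This sum is less than $7+f(p)$, so
\[
2f(p)>2f(s)+2f(\gamma)-f(\beta)-2 .
\]
On the other hand, \eqref{eq.par} gives
\[
f(Z)+f(Z')=f(P)+f(P')+2\langle\beta,\gamma\rangle<2+f(s)-f(\beta)-f(\gamma).
\]
As $f(s)+3f(\gamma)\ge4$, we conclude that $f(Z)+f(Z')<2f(p)$. Since
$q(Z')\le q(Z)$, the claim follows from (C3).

The claim shows that $q(\beta)<0$, $q(\gamma)<0$ and $q(a+a')>0$. Hence
$P-Z'=-\gamma$ and $P'-Y=\frac32(a+a')-\frac12\beta$ both have positive height.
Using (C3), and then expanding with $P'=c'+2a'$ and $\beta=a-a'$, we find that
\[
f(P)+f(P')\le f(Z')+f(Y)=3f(a)+\tfrac32f(c')-f(\beta)+\tfrac12f(P').
\]
Therefore
\begin{equation}\label{eq.p1}
1+f(P)+\tfrac12f(P')\le3f(a)+\tfrac32f(c').
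\end{equation}
Put $u=c+a$ and $u'=c'+a'$, so that $u'-u=\gamma$. By \eqref{eq.apex} we have
$f(a)<f(P)-2f(u)$ and $f(c')<f(P')-2f(u')$. Moreover,
\[
6f(u)+3f(u')=2f(\gamma)+f(2u+u')\ge2 .
\]
So the right side of \eqref{eq.p1} is less than $3f(P)+\frac32f(P')-2$. This
gives $2f(P)+f(P')>3$, which contradicts (C1).
\end{proof}

\subsection{Proof of Proposition \ref{prop.box}}\label{sub.fourier}
Sort the seven characters into groups, putting $\chi$ and $\psi$ in the same
group when $b_\chi=\pm b_\psi$.

\medskip
\emph{Case 1: some group has at least three members.} Say that
$b_{\chi_i}=\epsilon_ib$ for $i=1,2,3$, where $\epsilon_i=\pm1$, and put
$\phi=\sum\epsilon_i\chi_i$.

If $\chi_1\chi_2\chi_3=1$, let $y\ne0$ lie in the common kernel of the $\chi_i$.
By \eqref{eq.fourier}, the midpoint of $p(x)$ and $p(x+y)$ is
$\bar p+\frac14\phi(x)b$. The function $\phi$ has the same value on three of the
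four pairs $\{x,x+y\}$. So the octet contains an octahedron, and Lemma
\ref{lem.octa} applies.

If the $\chi_i$ are independent, let $\psi=\chi_1\chi_2\chi_3$ and choose $y$
with $\chi_i(y)=-1$ for all $i$. Then
\[
p(x)-p(x+y)=\tfrac12\big(\phi(x)b+\psi(x)b_\psi\big).
\]
This is the same for the three points $x$ at which exactly one
$\epsilon_i\chi_i(x)$ is negative. So the octet contains a prism, and Lemma
\ref{lem.prism} applies.

We now show that the remaining two cases do not occur.

\medskip
\emph{Case 2: each group has at most two members, and there are at least five
groups.} Number the coefficients so that $b_1,\ldots,b_5$ come from five
different groups, and $b_6,b_7$ come from two different groups. Write
$f(b_i)=2+\eta_i$. For coefficients from different groups, \eqref{eq.sep} says
that
\[
2|\langle b_i,b_j\rangle|\le\eta_i+\eta_j .
\]
In particular $\eta_6+\eta_7\ge0$, so $\sigma=\eta_1+\cdots+\eta_5$ is less than
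$2$ by \eqref{eq.fourier}. Likewise $\eta_i\le\sigma$ for each $i\le5$, since the
other four terms of $\sigma$ can be paired off. It follows that
\[
f(b_i)-\sum_{j\le5,\ j\ne i}|\langle b_i,b_j\rangle|
\ \ge\ 2-\tfrac12(\eta_i+\sigma)\ >\ 0\qquad(i\le5).
\]
The Gram matrix of $b_1,\ldots,b_5$ is thus strictly diagonally dominant, and so
it is nonsingular. This is impossible, because $f$ has rank $d=4$.

\medskip
\emph{Case 3: the groups have sizes $2,2,2,1$.} Write them as
$\{\psi_j,\psi_j\theta_j\}$, for $j=1,2,3$, and $\{\chi\}$. The product of all
seven characters is $1$, so $\theta_1\theta_2\theta_3=\chi$. Formula
\eqref{eq.fourier} becomes
\[
p=\bar p+\tfrac12\sum_{j=1}^3\psi_j(1+\tau_j)e_j+\tfrac14\chi b_\chi,
\]
where $\tau_j=\pm\theta_j$ and $e_j=\frac12b_{\psi_j}$. By \eqref{eq.sep},
$f(e_i\pm e_j)\ge1$ for $i\ne j$. We will find a subset of the octet with
variance at least $1$.

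Suppose first that the $\theta_j$ are independent. The $j$-th group is a coset of
$\{1,\theta_j\}$ containing neither $1$ nor $\chi$, so it contains $\theta_k$ for
some $k\ne j$. The groups are disjoint. After renumbering and changing the signs
of the $e_j$, we may therefore replace $\psi_j$ by $\tau_{j+1}$ in the formula
for $p$, with indices modulo $3$. The three points at which exactly one $\tau_j$
is negative then have the form
\[
z+e_1-e_2,\qquad z+e_2-e_3,\qquad z+e_3-e_1 .
\]
Their centroid is $z$, so their variance is at least $1$.

Suppose next that the $\theta_j$ are dependent. Their product is not $1$, so two
of them are equal, say $\theta_2=\theta_3$. The second and third groups then make
up the complement of the subgroup $W$ generated by $\theta_2$ and $\psi_2\psi_3$.
Hence $W=\{1,\psi_1,\psi_1\theta_1,\chi\}$ and $\chi=\theta_1$. If $y\ne0$ lies
in the common kernel of $W$, then
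\[
p(x)-p(x+y)=\psi_2(x)(1+\tau_2(x))e_2+\psi_3(x)(1+\tau_3(x))e_3 .
\]
This never vanishes, so $\tau_3=-\tau_2$. If $\theta_1$ were equal to $\theta_2$,
the same argument would make $\tau_1,\tau_2,\tau_3$ pairwise opposite, which is
impossible. Thus $\theta_2$ is $\psi_1$ or $\psi_1\theta_1$. On the plane
$\tau_1=1$, both $\chi$ and $\psi_1\tau_2$ are then constant. Up to the sign of
$e_1$, the four corresponding points are
\[
z+e_1\pm e_2,\qquad z-e_1\pm e_3 .
\]
Again the centroid is $z$ and the variance is at least $1$.
\qed\ (Proposition \ref{prop.box})

\section{Proof of Part (1) of Theorem A' (Upper Bound)}\label{sec.upper}

We need one more fact about quartets. By \eqref{eq.edge}, its hypothesis
\eqref{eq.short} holds whenever each side of the triangle $p_1p_2p_3$ is an edge
of a box in $S$.

\begin{lemma}\label{lem.tetra}
Let $\{P,p_1,p_2,p_3\}$ be a quartet with nonzero medians $w_i$, and suppose that
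\begin{equation}\label{eq.short}
f(p_i-p_j)<1+f(p_i)\qquad\text{for all } i\ne j .
\end{equation}
Then $f(P-w_i)\ge f(P)$ for all $i$, and the variance $\omega$ of $p_1,p_2,p_3$
is greater than $\frac12$.
\end{lemma}

\begin{proof}
Put $y_i=P-w_i$, so that $p_k=y_i-w_j$. By \eqref{eq.par},
\begin{equation}\label{eq.t1}
f(p_i-p_j)=f(w_i-w_j)\ge2+f(y_i)+f(y_j)-f(P)-f(p_k).
\end{equation}
Suppose that $q(w_3)\le0$. Then (C3) gives $f(y_1)\ge f(p_2)$ and
$f(y_2)\ge f(p_1)$. If $q(w_1)\ge0$ then also $f(y_1)\ge f(P)$, and \eqref{eq.t1}
gives $f(p_1-p_2)>1+f(p_1)$. If $q(w_1)<0$ then also $f(y_2)\ge f(p_3)$, and
\eqref{eq.t1} gives $f(p_1-p_2)>1+f(p_2)$. Both contradict \eqref{eq.short}.

By symmetry, $q(w_i)>0$ for all $i$, and so $f(y_i)\ge f(P)$. Now \eqref{eq.t1}
gives $f(p_i-p_j)>1+f(P)$, whence $3\omega>1+f(P)$. By \eqref{eq.apex} we have
$f(P)>1-\omega$. Therefore $\omega>\frac12$.
\end{proof}

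By Lemma \ref{lem.chain}, it is enough to reach a contradiction from the
assumption that $d=4$ and $|S|=13$.

\subsection{Twelve of the thirteen points}
Identify $S$ with its image in $\Lambda/2\Lambda$, a group of order $32$. We
claim that $S$ lies in an affine hyperplane. This is a special case of a theorem
of Davydov and Tombak \cite{DT} on sum-free sets, and it has a short proof. Put
$\hat S(\chi)=\sum_{p\in S}\chi(p)$. Parseval's identity and Lemma
\ref{lem.sumfree} give
\[
\sum_{\chi\ne1}\hat S(\chi)^2=32\cdot13-13^2=247,\qquad
\sum_{\chi\ne1}\hat S(\chi)^3=-13^3<-8\cdot247 .
\]
Hence $\hat S(\chi)\le-9$ for some $\chi$, and the hyperplane $H=\{\chi=-1\}$
contains at least eleven points of $S$. If there were a point
$p\in S\setminus H$, then $S\cap H$ and its translate by $p$ would be disjoint
subsets of $H$. Since $|H|=16$, the claim follows.

The three points of $H\setminus S$ span an affine plane. Call its fourth point
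$P$. The other three planes in $H$ parallel to it give quartets $A_1,A_2,A_3$,
and
\[
S=A_1\cup A_2\cup A_3\cup\{P\}.
\]
The point $P$ is congruent to a sum of three points, one from each $A_i$.

Each $A_i\cup A_j$ is an octet, and so it is a box by Proposition
\ref{prop.box}. Write this box as $z+x_1e_1+x_2e_2+x_3e_3$ with
$x\in\{0,1\}^3$. Its edges are independent modulo $2\Lambda$. Up to renumbering,
it is therefore split into $A_i$ and $A_j$ by the parity of $x_1$, of $x_1+x_2$,
or of $x_1+x_2+x_3$. Accordingly, one of the following holds.
\begin{itemize}
\item[(a)] $A_i$ and $A_j$ are parallelograms and are translates of each other.
\item[(b)] $A_i$ and $A_j$ are parallelograms with the same center. One has sides
$e_1+e_2$ and $e_3$, and the other has sides $e_1-e_2$ and $e_3$.
\item[(c)] $A_i$ is not a parallelogram, and $A_j$ is its reflection in its
centroid.
\end{itemize}
If (c) held for $A_i,A_j$ then it would hold for $A_i,A_k$, giving $A_j=A_k$. So
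(c) does not occur. Being translates and having the same center are transitive
relations, and two different sets cannot satisfy both. Hence either all three
pairs satisfy (a), or all three satisfy (b).

\subsection{Three translates of a parallelogram}
In the first case we can choose corresponding corners $p_i\in A_i$ so that
\[
A_i=\{p_i,\ p_i-u,\ p_i-u',\ p_i-u-u'\}\qquad\text{and}\qquad
P\equiv p_1+p_2+p_3 .
\]
If $\omega$ is the variance of $p_1,p_2,p_3$, then these twelve points have
variance $\omega+\frac14f(u)+\frac14f(u')$. Hence $\omega<\frac12$. Each side of
the triangle $p_1p_2p_3$ is an edge of a box in $S$. By Lemma \ref{lem.tetra},
one of the medians of $\{P,p_1,p_2,p_3\}$ must vanish, say $w_3=0$. Then $w_1$
and $w_2$ are nonzero.

Put $s=u+u'$. The quartet $\{P,p_1-s,p_2-s,p_3\}$ has medians $w_1,w_2,s$, so
\eqref{eq.median} gives
\begin{equation}\label{eq.a1}
f(s)<1+f(p_3)\qquad\text{and}\qquad f(s)<1+f(p_1-s).
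\end{equation}
On the other hand, \eqref{eq.par} shows that for each $i$,
\[
f(s)\ge2+f(p_i)+f(p_i-s)-f(p_i-u)-f(p_i-u').
\]
If $q(u)\ge0$ then $f(p_3-s)\ge f(p_3-u')$ by (C3), and so $f(s)>1+f(p_3)$. If
$q(u)<0$ then $f(p_1)\ge f(p_1-u)$, and so $f(s)>1+f(p_1-s)$. Both contradict
\eqref{eq.a1}.

\subsection{Three concentric parallelograms}
In the second case, the sides of all three parallelograms lie in the same two
classes modulo $2\Lambda$. Each of the three pairs $A_i,A_j$ shares a side
vector, up to sign, in one of these classes. Two pairs use the same class, so all
three parallelograms share a side $s$. Thus
\[
A_i=\{m\pm h_i,\ m\pm h_i-s\},
\]
and the twelve points form an octahedron and a translate of it. After exchanging
the two octahedra if necessary, $P$ forms a quartet with three points
$m+\epsilon_ih_i$. As in Section \ref{sub.general}, this holds for four sign
vectors $\epsilon$.

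The mean of the variances of these four triangles is $\frac29\sum f(h_i)$. This
is less than $\frac12$, because the twelve points have variance
$\frac13\sum f(h_i)+\frac14f(s)<1$. Every edge of the octahedron is an edge of
one of the boxes $A_i\cup A_j$. So by Lemma \ref{lem.tetra}, one of the medians
$\rho_\epsilon$ vanishes.

By \eqref{eq.cap}, the octahedron now consists of points $y_i=P-w_i$ and
$p_i=P-w_j-w_k$, and $p_1p_2p_3$ is one of its faces. The quartet
$\{P,p_1,p_2,p_3\}$ has the nonzero medians $w_i$, so Lemma \ref{lem.tetra} gives
\[
f(y_2)\ge f(P).
\]
The quartet $\{P,p_1,p_2-s,p_3-s\}$ has medians $w_1+s,w_2,w_3$, so
\eqref{eq.median} gives
\[
f(w_1+s)<f(P)+f(p_3-s).
\]
Finally, the four points $y_2$, $y_2-s$, $p_3=y_2-w_1$ and $p_3-s$ lie in $S$. By
\eqref{eq.par},
\begin{align*}
f(w_1+s)&=f(w_1)+f(s)+f(y_2)+f(p_3-s)-f(y_2-s)-f(p_3)\\
&>f(y_2)+f(p_3-s).
\end{align*}
The last three inequalities are incompatible.
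\qed\ (Part (1) of Theorem A')

\section{Algebraic translations and Proof of Theorem B}\label{sec.alg}

We will place a lattice with thirteen distances close to the Minkowski embedding
of a module in $\Phi$, and then use units to reproduce it at larger scales. Units
whose other conjugates are nearly equal were used in simultaneous approximation
by Peck \cite{Pe}. Rescaling by a unit to compare the spacings of a linear form
at different scales appears in \cite{BHJRS} and \cite[Section 3]{HR}.

By Theorem A, there is a dense set of vectors
$\alpha^0=\sum\alpha^0_i\ell_i\notin\QQ\cL$ such that
$g_{N_0}(\alpha^0,\cL)=13$ for some $N_0$. Fix one, and let
$q_n,\ldots,q_{n+11}$ be its denominators between $N_0/2$ and $N_0$. Put
$t_0=q_n-\frac14$, and $t_j=q_{n+j-1}+\frac14$ for $1\le j\le12$. Then
$t_{12}<2t_0$, and the lattice $\Lambda=\Lambda_{\alpha^0}$ satisfies
\begin{equation}\label{eq.open}
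F_\Lambda(t_0)>F_\Lambda(t_1)>\cdots>F_\Lambda(t_{12}).
\end{equation}
No nonzero point of $\Lambda_{\alpha^0}$ has $v=0$ or $|q|=t_j$. Hence
\eqref{eq.open} remains true for $\Lambda=B\Lambda_{\alpha^0}$, for all $B$ in an
open neighborhood $\mathcal U$ of the identity in $\mathrm{GL}_5(\RR)$.

Write the Minkowski embedding of $\Phi$ as $\xi\mapsto(\xi,\xi')\in\RR\times V$,
where $V$ is a product of copies of $\RR$ and $\CC$ of total dimension $4$. Its
image is dense, and $\Tr\xi=\xi+\Tr_V\xi'$. Fix a basis $y_1,\ldots,y_4$ of $V$.
For large $R$, choose $\alpha_i\in\Phi$ with $(\alpha_i,\alpha_i')$ within $1/R$
of $(\alpha_i^0,Ry_i)$, and put $\alpha=\sum\alpha_i\ell_i$. The elements
$\alpha_i1_V-\alpha_i'$ form a basis of $V$, so $1,\alpha_1,\ldots,\alpha_4$ is a
basis of $\Phi$. The linear map
\[
A:V\to\RR^4,\qquad Ay=\sum_i\Tr_V\big((\alpha_i1_V-\alpha_i')y\big)\,\ell_i
\]
is invertible, with $\|A^{-1}\|=O(1/R)$.

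Let $M\subset\Phi$ be the $\ZZ$-span of the basis dual to
$1,\alpha_1,\ldots,\alpha_4$ under the trace form. Since
$A\xi'=(\Tr\xi)\alpha-\sum\Tr(\alpha_i\xi)\ell_i$, we have
\[
\Lambda_\alpha=\{(\xi+\Tr_V\xi',\,A\xi') \,:\, \xi\in M\}.
\]
The lattice $\Gamma=\{(\xi,A\xi'):\xi\in M\}$ is obtained from
$\Lambda_{\alpha^0}$ by applying first $(q,v)\mapsto(q,v+q(\alpha-\alpha^0))$ and
then $(q,v)\mapsto(q-\Tr_VA^{-1}v,v)$. Both maps tend to the identity as
$R\to\infty$. We fix $R$ so large that $\Gamma\in\mathcal U\Lambda_{\alpha^0}$,
and that $\alpha$ is as close to $\alpha^0$ as we wish.

By Dirichlet's unit theorem, the units $u$ with $uM=M$ form a cocompact subgroup
of the elements of norm $\pm1$ in $\RR\times V$. In the compact quotient, the
one-parameter subgroup $r\mapsto(e^r,e^{-r/4}1_V)$ returns to every neighborhood
of the identity with bounded gaps. So for each $\delta>0$ there is a $C>1$ such
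that every interval $[X,CX]$, $X\ge1$, contains such a unit $u$ with $u^{1/4}u'$
within $\delta$ of $1_V$.

For these units, replace $\xi$ by $u\xi$ in the formula for $\Lambda_\alpha$ and
apply the map $(q,v)\mapsto(q/u,u^{1/4}v)$. We obtain the lattice
\[
\big\{\big(\xi+u^{-1}\Tr_V(u'\xi'),\ A(u^{1/4}u'\xi')\big) \,:\, \xi\in M\big\}.
\]
If $\delta$ is small and $u$ is large, this is the image of $\Gamma$ under a
linear map close to the identity, so it satisfies \eqref{eq.open}. In other
words, $F(ut_0)>\cdots>F(ut_{12})$. By \eqref{eq.count} and Part (1) of Theorem
A, we have $g_N(\alpha,\cL)=13$ whenever $ut_{12}<N\le2ut_0$. Since every
$[X,CX]$ contains one of the units $u$, these $N$ have positive lower density.
\qed\ (Theorem B)

\section{Worked example: thirteen distances among twenty-five points}
\label{sec.example}

Let $e_1,\ldots,e_4$ be unit vectors in $\RR^4$ with $e_1\cdot e_2=\frac12$ and
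with all other pairs orthogonal. They span a lattice $\Gamma_0$ of minimal
distance $1$, the product of a hexagonal lattice and a square lattice. Put
\[
\Pi=\{0,e_1,e_2\}+\{0,e_3\}+\{0,e_4\},\qquad
c=\tfrac13(e_1+e_2)+\tfrac12(e_3+e_4).
\]
The twelve points of $\Pi$ satisfy $|x-c|^2=\frac13+\frac14+\frac14=\frac56$, and
all other points of $\Gamma_0$ satisfy $|x-c|^2\ge\frac{11}6$.

We separate these twelve equal distances by moving the center slightly. The
vector $w=2e_2+3e_3+6e_4$ has length $7$, and its inner products with
$e_1,e_2,e_3,e_4$ are $1,2,3,6$. So $\Pi=\{x_0,\ldots,x_{11}\}$ with
$w\cdot x_j=j$. Put $\zeta=c+w/100$. Then $w\cdot\zeta=5.99$ and
\[
|x_j-\zeta|^2=\frac56+\frac{1149}{10000}-\frac{j}{50}\qquad(0\le j\le11).
\]
These numbers are less than $1$ and strictly decreasing. Every other
$x\in\Gamma_0$ satisfies $|x-\zeta|\ge\sqrt{11/6}-0.07>1$.

Now let $Q\ge13$ be an integer, let $\alpha=e_1$, and let $\cL$ be the lattice
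with basis
\[
e_2-2e_1,\qquad e_3-3e_1,\qquad e_4-6e_1,\qquad \zeta+Qe_1 .
\]
These vectors are independent, since the first three span $w^\perp$ and the last
does not lie in it. Comparing generators shows that
\[
\Lambda_\alpha=\{(w\cdot x+kQ,\ x-k\zeta) \,:\, x\in\Gamma_0,\ k\in\ZZ\}.
\]
Such a point $(q,v)$ satisfies $q=w\cdot v+k(Q+5.99)$. If $0<|v|<1$ and
$0\le q\le Q+11$, then $|w\cdot v|<7$, which forces $k\in\{0,1\}$. The case $k=0$
is excluded by the minimal distance of $\Gamma_0$. Hence the only such points are
$(Q+j,\,x_j-\zeta)$. Since $(1,e_1)\in\Lambda_\alpha$, it follows that
\[
F(Q-1)=1\qquad\text{and}\qquad F(Q+j)=|x_j-\zeta|\quad(0\le j\le11).
\]
Thus $Q,\ldots,Q+11$ are all best approximation denominators.
\qed\ (Part (2) of Theorem A')

\medskip
For $Q=13$ and $N=25$, the thirteen nearest neighbor distances are
\[
\delta_{13,25}=1\qquad\text{and}\qquad
\delta_{12-j,25}=\delta_{14+j,25}=|x_j-\zeta|\quad(0\le j\le11).
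\]
No shorter sequence has thirteen distances, because
$\delta_{n,N}=\delta_{N+1-n,N}$ for all $n$ and $N$.

\end{document}
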